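\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cJ{\mathcal{J}}
\def\cT{\mathcal{T}}

\title{Positive solutions to the competitive Bose--Einstein system in arbitrary exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the competitive cubic system \eqref{eq:system} has a positive solution in every exterior domain of $\R^3$, whatever the strength of the competition. If the two self-interaction coefficients are equal and do not exceed that strength, it has infinitely many positive solutions. Nothing is assumed about the symmetry, size or topology of the obstacle. The proofs rest on a classification of the ways in which the forces between distant parts of a solution can balance.
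\end{abstract}

\section{Introduction}

We consider the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta v_1+(1+V(x))v_1=\mu_1v_1^3+\lambda v_1v_2^2,\\
-\Delta v_2+(1+V(x))v_2=\mu_2v_2^3+\lambda v_2v_1^2,\\
v_1,v_2\in H^1_0(\Omega),
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is a connected open set with bounded, possibly empty, complement, $\mu_1,\mu_2>0$, $\lambda<0$, and $V\ge0$ is bounded and has compact support. The case of main interest is $V=0$. To exclude the translation invariant problem, we assume throughout that
\begin{equation}\label{eq:H}
\R^3\smallsetminus\Omega\text{ has positive capacity}\qquad\text{or}\qquad V\not\equiv0.
\end{equation}

This system describes standing waves, with a common frequency, of two Bose--Einstein condensates that repel each other and are kept away from an obstacle. We call a solution \emph{positive} if both components are strictly positive in $\Omega$. Its \emph{energy} is $\frac14(\|v_1\|^2+\|v_2\|^2)$, where $\|w\|^2:=\int(|\nabla w|^2+(1+V)w^2)$.

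For a single equation, Benci and Cerami \cite{bc} found a positive solution outside a small obstacle, and Bahri and Lions \cite{bl} did so in any exterior domain. Their arguments use the exact energies at which compactness is lost, which are known because the positive solution in the whole space is unique. This information is missing for \eqref{eq:system}. Under strong competition the system in $\R^3$ can have infinitely many positive solutions \cite{ww}, and they have not been classified.

Clapp and Szulkin \cite{cs} showed that minimization fails for competitive systems in exterior domains. They obtained one positive solution, and infinitely many solutions with nontrivial components, when $\Omega$ is invariant under a group of linear isometries whose nonzero orbits have positive dimension. In $\R^3$ this leaves only the whole space and the exterior of a ball. Mixed couplings are treated under a similar symmetry in \cite{cp}, and expanding exterior domains in \cite{ll}.

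Our first result removes the symmetry.

\begin{theorem}\label{thm:existence}
For all $\mu_1,\mu_2>0$ and $\lambda<0$, the system \eqref{eq:system} has a positive solution. There is one whose energy is least among all positive solutions.
\end{theorem}

If $\lambda>-\sqrt{\mu_1\mu_2}$, one can obtain a positive solution by taking two multiples of the solution of Bahri and Lions. If $\lambda\le-\sqrt{\mu_1\mu_2}$ there are no solutions with proportional components, and we know of no earlier existence result in a general exterior domain.

Our second result concerns multiplicity.

\begin{theorem}\label{thm:multiplicity}
If $\mu_1=\mu_2\le-\lambda$, the system \eqref{eq:system} has a sequence of positive solutions whose energy tends to infinity.
\end{theorem}

The corresponding theorem in bounded domains is due to Dancer, Wei and Weth \cite{dww}, and radial solutions were found by Wei and Weth \cite{ww}. Theorem \ref{thm:multiplicity} also covers $\Omega=\R^3$ with a compactly supported potential of arbitrary shape. In contrast, the multi-peak solutions in \cite{pw,hlww} are held in place by a potential with algebraic decay.

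Finally, we obtain a compactness result which is valid at all energies.

\begin{theorem}\label{thm:compactness}
Every bounded sequence of positive solutions to \eqref{eq:system} has a subsequence which converges in $H^1_0(\Omega)^2$ to a positive solution.
\end{theorem}

We multiply the self-interaction of each component by a wide Gaussian, whose center is a new unknown. The reduction of \cite{cs} then leads to a functional satisfying the Palais--Smale condition. As the Gaussians flatten, its critical points may break into distant clusters. Two clusters at distance $d$ attract each other with a force of order $e^{-d}/d$ if they have a component in common. Otherwise they repel each other with a force of order at most $e^{-2d}d^{-2}\log d$. We show that these forces can balance in only one situation, namely, in a straight chain of three or four scalar ground states passing through the obstacle. Such chains have bounded energy, and this gives Theorem \ref{thm:multiplicity}. Their number is even, whereas in the absence of solutions the total number of critical points is odd, and this gives Theorem \ref{thm:existence}.

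Several ideas come from earlier work. Cerami, Devillanova and Solimini \cite{cds} recovered compactness from local Pohozaev identities for approximating problems. Balancing conditions for peaks appear in \cite{mpw,ampw} and, for competitive systems, in \cite{efpv}, where the cubic coupling is pointed out as a borderline case. The language of cables and struts is that of rigidity theory \cite{co}. The involution which exchanges the components is used as in \cite{dww}. We do not treat the systems of \cite{cs} in their full generality; see Remark \ref{rem:scope}.

Section \ref{sec:points} contains an elementary lemma on points in equilibrium. The approximating problems are set up in Section \ref{sec:variational} and their limits are described in Section \ref{sec:limits}. The theorems are proved in Section \ref{sec:proofs}.

\section{On configurations of points in equilibrium}\label{sec:points}

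Let $I_0,\ldots,I_k$ be subsets of $\{1,2\}$, with $I_a\neq\emptyset$ for $a\ge1$. A pair of distinct indices $\{a,b\}$ is called \emph{attractive} if $I_a\cap I_b\neq\emptyset$, and \emph{repulsive} otherwise. Let $x_0=0,x_1,\ldots,x_k$ be distinct points of $\R^3$ which depend on a parameter $n\to\infty$, and set
$$d_{ab}:=|x_b-x_a|,\qquad\theta_{ab}:=(x_b-x_a)/d_{ab}.$$
Let $\varphi_{ab}=\varphi_{ba}$ be numbers independent of $n$, not all zero, which are $\ge0$ for attractive pairs and $\le0$ for repulsive ones. A pair is a \emph{cable} if $\varphi_{ab}>0$, a \emph{strut} if $\varphi_{ab}<0$, and an \emph{edge} in either case. We assume:
\begin{itemize}
\item[$(E_1)$] $\sum_{b\neq a}\varphi_{ab}\theta_{ab}\to0$ for every $a\ge1$.
\item[$(E_2)$] There is $d=d_n>0$ such that $\liminf d_{ab}/d$ is $\ge2$ for attractive pairs and $\ge1$ for repulsive pairs, and $d_{ab}/d\to1$ for struts.
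\item[$(E_3)$] If $\{a,c\}$ and $\{b,c\}$ are different struts, then $\{a,b\}$ is repulsive.
\end{itemize}

\begin{lemma}\label{lem:points}
We have $I_0=\emptyset$. After relabeling, $\{0,1\}$ and $\{0,2\}$ are struts, $I_1=\{1\}$ and $I_2=\{2\}$. At most two other indices lie on an edge, one with $I_a=\{1\}$ and one with $I_a=\{2\}$. Along a subsequence, $d_{ab}/d\to3$ for some cable.
\end{lemma}

\begin{proof}
We may assume that all $\theta_{ab}$ converge, and that all $d_{ab}/d$ converge in $[1,\infty]$. By summation, $(E_1)$ holds for $a=0$ as well.

By $(E_3)$, the struts joining indices with nonempty sets $I_a$ are pairwise disjoint. If $I_0=\emptyset$, then $0$ lies on no cable and on at most two struts. So, by $(E_1)$, it lies on none, or on two with opposite limit directions. Hence the connected components of the graph formed by the struts, which we call \emph{bodies}, are single points, single struts, and possibly one \emph{exceptional} body. The latter consists, after relabeling, of the struts $\{0,1\}$, $\{0,2\}$, where
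$$I_1=\{1\},\quad I_2=\{2\},\quad x_1/d\to-e,\quad x_2/d\to e,\quad|e|=1,$$
possibly of a strut $\{1,3\}$ with $I_3=\{2\}$, and possibly of a strut $\{2,4\}$ with $I_4=\{1\}$. Let $p_a$ be the center of the body containing $a$. This is the point itself, the midpoint of the strut, or the origin, respectively.

We claim that there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:work}
\theta_{ab}\cdot(p_b-p_a)\ge c\,d_{ab}\quad\text{for every cable joining different bodies.}
\end{equation}
The left-hand side is at least $d_{ab}-|x_a-p_a|-|x_b-p_b|$. So \eqref{eq:work} follows from $(E_2)$ if $d_{ab}/d\to\infty$, and also if neither $a$ nor $b$ is one of the exceptional indices $3,4$. By symmetry, it remains to consider $a=3$ with $x_3/d\to v$ and $x_b/d\to y$. As $2\in I_b$, we have
$$|v+e|=1,\qquad|y|\ge1,\qquad|y-e|\ge2,\qquad|y-v|\ge2\ge|v|.$$
Thus $2y\cdot(y-v)=|y|^2+|y-v|^2-|v|^2\ge|y|^2\ge1$, which settles the case where the body of $b$ is a point. If it is a strut $\{b,b'\}$, then $I_{b'}=\{1\}$ and $x_{b'}/d\to y+h$, with $|h|=1$ and $|y+h+e|\ge2$. Therefore
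$$2h\cdot(y+e)\ge3-|y+e|^2=1-2|y|^2+|y-e|^2\ge5-2|y|^2.$$
So $h\cdot(y-v)\ge h\cdot(y+e)-1\ge\frac32-|y|^2$, and $(2y+h)\cdot(y-v)\ge\frac32$. This proves \eqref{eq:work}.

Suppose that some cable joins different bodies. Let $\mathcal C$ be the connected component containing it in the graph of all edges, and let $\ell$ be the largest length of such a cable in $\mathcal C$. Fix $a_0\in\mathcal C$. The vectors $X_a:=(p_a-p_{a_0})/\ell$, $a\in\mathcal C$, are bounded. Multiplying $(E_1)$ by $X_a$ and summing, we get
$$\sum_{\{a,b\}\subset\mathcal C}\varphi_{ab}\,\theta_{ab}\cdot(p_b-p_a)/\ell\to0,$$
which contradicts \eqref{eq:work}.

Hence every edge lies within a body. A body consisting of a single strut would then violate $(E_1)$. So the exceptional body exists and contains all edges. Condition $(E_1)$ at the index $1$ shows that $3$ or $4$ is present, say $3$. The only possible edges at $3$ are the strut $\{1,3\}$ and the cable $\{2,3\}$. By $(E_1)$, both are present and $\theta_{31}$, $\theta_{32}$ have the same limit. Thus $x_3/d\to-2e$ and $d_{23}/d\to3$.
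\end{proof}

\section{The variational setting}\label{sec:variational}

Let $H:=H^1_0(\Omega)$ with the norm $\|\cdot\|$. Functions in $H$ are extended by zero, and integrals are taken over $\R^3$. We fix $r_0$ such that the open ball $B_{r_0}$ contains $\R^3\smallsetminus\Omega$ and the support of $V$. Throughout, $\{i,j\}=\{1,2\}$, and $\mu_1,\mu_2$ are allowed to vary in a compact subset of $(0,\infty)$.

For $\eps\in(0,1]$ and $z=(z_1,z_2)\in\R^3\times\R^3$ we set $Q_i(x):=e^{-\eps|x-z_i|^2}$ and
$$\cJ(v,z):=\sum_{i=1}^2\Big(\frac12\|v_i\|^2-\frac{\mu_i}4\int Q_i(v_i^+)^4\Big)+\frac{|\lambda|}2\int v_1^2v_2^2.$$
We call $(v,z)\in H^2\times\R^6$ an \emph{$\eps$-solution} if $v_1,v_2>0$ in $\Omega$ and, for $i=1,2$,
\begin{gather}
-\Delta v_i+(1+V)v_i=\mu_iQ_iv_i^3-|\lambda|v_iv_j^2\quad\text{in }\Omega,\label{eq:eps1}\\
\partial_{z_i}\cJ(v,z)=\frac{\eps\mu_i}2\int(z_i-x)Q_iv_i^4=tz_i,\label{eq:eps2}
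\end{gather}
for some $t\ge0$, with $t=0$ if $|z|\le1/\eps$. Here $H^2$ means $H\times H$. The energy of an $\eps$-solution is $\cJ(v,z)=\frac14(\|v_1\|^2+\|v_2\|^2)$. Positive solutions of \eqref{eq:system} are regarded as $0$-solutions, with $z=0$ and $t=0$.

Let $\cT:=S\times S$, where $S$ is the unit sphere in $H$. For $(u,z)\in\cT\times\R^6$ set
$$A_i:=\mu_i\int Q_i(u_i^+)^4,\qquad P:=|\lambda|\int u_1^2u_2^2,\qquad\Theta(u,z):=\frac{4(A_1A_2-P^2)}{A_1+A_2+2P}$$
if $A_1A_2>P^2$, and $\Theta(u,z):=0$ otherwise. When $\Theta>0$, the function $s\mapsto\cJ(s_1u_1,s_2u_2,z)$ attains its maximum on $(0,\infty)^2$ at its only critical point, given by $s_i^2=(A_j+P)/(A_1A_2-P^2)$, and this maximum is $1/\Theta$. We write $\mathfrak m(u,z):=(s_1u_1,s_2u_2)$. Thus $1/\Theta$ is the reduced functional of \cite{cs}, and its derivative in a tangent direction $(w,\zeta)$ is
\begin{equation}\label{eq:derivative}
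\partial_v\cJ(\mathfrak m(u,z),z)[s_1w_1,s_2w_2]+\partial_z\cJ(\mathfrak m(u,z),z)\zeta .
\end{equation}
The function $\Theta$ is continuous. Where it is positive we have $0\le\partial\Theta/\partial A_i\le4$ and
\begin{equation}\label{eq:Theta}
\Theta\le A_1+A_2\le C_0,\qquad A_1A_2-P^2\ge\tfrac14\Theta^2,\qquad|\partial_z\Theta|\le C_0\sqrt\eps,
\end{equation}
with $C_0\ge1$ independent of $\eps$.

Given $\gamma\in(0,1]$, fix a smooth nondecreasing function $\vartheta$ with $\vartheta(s)=0$ for $s\le\gamma/4$, $\vartheta(s)=s$ for $s\ge\gamma/2$, and $\vartheta(s)\le s$ for $s\ge0$. Define $\Phi\in\mathcal C^3(\cT\times\R^6)$ by
$$\Phi(u,z):=-\vartheta(\Theta(u,z))-\psi(z),\qquad\psi(z):=\big((|z|-1/\eps)^+\big)^4.$$

\begin{lemma}\label{lem:PS}
If $\eps>0$ is small enough, depending on $\gamma$, then $\Phi$ satisfies the Palais--Smale condition at every level $c\le-\gamma$. If $(u,z)$ is a critical point at such a level, then $c>-C_0-1$, the Hessian of $\Phi$ at $(u,z)$ is Fredholm, and $(\mathfrak m(u,z),z)$ is an $\eps$-solution with energy in $[1/|c|,2/|c|]$.
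\end{lemma}

\begin{proof}
Along a Palais--Smale sequence $(u_n,z_n)$ we have $|\nabla\psi(z_n)|\le C\sqrt\eps+o(1)$. So $(z_n)$ is bounded and, for small $\eps$ and large $n$, $\psi(z_n)\le\gamma/4$ and $\Theta(u_n,z_n)>\gamma/2$. By \eqref{eq:derivative}, $v_n:=\mathfrak m(u_n,z_n)$ is bounded and $\partial_v\cJ(v_n,z_n)\to0$. Let $v_n\rightharpoonup v$ and test the $i$-th equation with $v_{n,i}-v_i$. The self-interaction term tends to $0$ because $Q_i$ vanishes at infinity. Hence
$$\|v_{n,i}-v_i\|^2+|\lambda|\int v_{n,j}^2(v_{n,i}-v_i)^2\to0 .$$
This gives the Palais--Smale condition. The argument also applies when $\mu_1,\mu_2$ vary along the sequence.

At a critical point, \eqref{eq:derivative} yields $\partial_v\cJ=0$ and $\partial_z\cJ=\Theta^{-2}\nabla\psi(z)$, which is \eqref{eq:eps2}. Testing with the negative part of $v_i$ and using the strong maximum principle, we get $v_i>0$. The bounds follow from $\Theta=|c|-\psi(z)$. The Hessian is Fredholm because $\partial_v^2\cJ$ is a compact perturbation of the identity.
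\end{proof}

Fix smooth functions $\eta_0,\eta_1\ge0$ such that $\eta_0=0$ in $B_{r_0}$, $\eta_0=1$ outside $B_{2r_0}$, $\eta_1$ has compact support, and $\eta_1=1$ in $B_{2r_0+4}$. A pair $\xi=(\xi_1,\xi_2)$ of smooth, nonnegative, nontrivial, $\mathbb Z^3$-periodic functions with $\xi_1\xi_2=0$ will be called \emph{admissible}. Let $T_\xi(z)\in\cT$ be obtained by normalizing the functions $\eta_0\,\eta_1(\cdot-z_i)\,\xi_i$. For this pair $P=0$, and $A_1,A_2$ are bounded away from zero. Hence
\begin{equation}\label{eq:test}
\inf\{\Theta(T_\xi(z),z):z\in\R^6,\ 0<\eps\le1\}>0,
\end{equation}
uniformly for $\xi$ in compact families.

\begin{lemma}\label{lem:contraction}
For each $\gamma_0>0$ there exist $\gamma_1\in(0,\gamma_0/2]$ and an admissible $\xi$, both independent of $\eps$, and a homotopy $h_s:\cT\times\R^6\to\cT$ from $(u,z)\mapsto u$ to $(u,z)\mapsto T_\xi(z)$, such that $\Theta(h_s(u,z),z)\ge\gamma_1$ whenever $\Theta(u,z)\ge\gamma_0/2$.
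\end{lemma}

\begin{proof}
Let $0\le\kappa\le1$ be a smooth periodic function which equals $1$ on some ball and whose support has measure at most $\delta$ in each period cell. Choose $\xi$ supported in $\{\kappa=1\}$. By the H\"older and Sobolev inequalities in each cell, $\int_{\operatorname{supp}\kappa}u_i^4\le C\delta^{1/3}$ on $\cT$.

If $\Theta(u,z)\ge\gamma_0/2$, follow first the path $(1-s\kappa)u$ and then the path $(1-s)(1-\kappa)u+sT_\xi(z)$. Along the first one, $A_i$ decreases by at most $C\delta^{1/3}$ and $P$ does not increase. So $A_1A_2-P^2\ge\gamma_0^2/32$ for small $\delta$, by \eqref{eq:Theta}. Along the second one the two summands do not overlap, so $A_1A_2-P^2\ge c((1-s)^8+s^8)$. As the norms stay bounded, the normalized paths satisfy $\Theta\ge\gamma_1$ for some $\gamma_1>0$. Finally, $\cT$ is an absolute retract \cite{du}, so the homotopy extends to $\cT\times\R^6$ with the prescribed ends.
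\end{proof}

If $\mu_1=\mu_2$, then $\Theta$ and $\Phi$ are invariant under the involution
$$\sigma(u_1,u_2,z_1,z_2):=(u_2,u_1,z_2,z_1).$$

\begin{lemma}\label{lem:odd}
Let $\mu_1=\mu_2\le|\lambda|$ and $\gamma_0>0$. There exist $m\in\mathbb N$, independent of $\eps$, and a continuous map $W:\{\Theta\ge\gamma_0\}\to\R^m\smallsetminus\{0\}$ with $W\circ\sigma=-W$.
\end{lemma}

\begin{proof}
The constants below depend on $\gamma_0$ but not on $\eps$. From \eqref{eq:Theta} and $Q_i\le1$ we get
$$\int(u_1^+)^4\int(u_2^+)^4-\Big(\int(u_1^+u_2^+)^2\Big)^2\ge c.$$
Therefore $\int((u_1^+)^2-(u_2^+)^2)^2\ge c$, and $w:=u_1^+-u_2^+$ satisfies $\|w\|\le2$ and $\|w\|_{L^4}\ge c$. Divide $\R^3$ into cubes of side $\delta$, and let $w_l$ be the mean of $w$ on the $l$-th cube. The step function with these values is $C\delta^{1/4}$-close to $w$ in $L^4$. Fixing $\delta$ small, we obtain $\sum_lw_l^2\le C$ and $\max_l|w_l|\ge2c_1>0$. So the numbers $\hat w_l:=\operatorname{sign}(w_l)(|w_l|-c_1)^+$ are not all zero, and at most $m:=\lceil C/c_1^2\rceil$ of them are nonzero. Take distinct $\tau_l\in(0,1)$ and set $W:=\sum_l\hat w_l(1,\tau_l,\ldots,\tau_l^{m-1})$. It does not vanish, by Vandermonde's determinant.
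\end{proof}

\section{Limits of approximate solutions}\label{sec:limits}

The positive solution $U$ of $-\Delta U+U=U^3$ in $H^1(\R^3)$ is unique up to translations \cite{gnn,kw}. Set
$$E_*(\mu_1,\mu_2):=\frac12\Big(\frac1{\mu_1}+\frac1{\mu_2}\Big)\int U^4.$$
This section is devoted to the proof of the following result.

\begin{proposition}\label{prop:limits}
Let $\eps_n\ge0$, $\eps_n\to0$, and let $(v_n,z_n)$ be $\eps_n$-solutions with bounded energy, for coefficients $\mu_{i,n}\to\mu_i>0$. Then, along a subsequence, one of the following holds:
\begin{itemize}
\item[$(I)$] $(v_n)$ converges in $H\times H$ to a positive solution of \eqref{eq:system}.
\item[$(II)$] $\eps_n>0$, $v_{n,1}\neq v_{n,2}$, $v_n\to0$ in $L^2(B_{2r_0})$, and the energy converges to a number $\le E_*(\mu_1,\mu_2)$.
\end{itemize}
\end{proposition}

We omit the index $n$ and pass to subsequences without notice. The constants implicit in $\lesssim$ and $\asymp$ do not depend on $n$. Let $G(x):=e^{-|x|}/(4\pi|x|)$.

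\subsection{Clusters}

The extension by zero of $v_i\ge0$ is a subsolution of its equation in $\R^3$. So
\begin{equation}\label{eq:source}
v_i=G*S_i,\qquad S_i:=\mu_iQ_iv_i^3-|\lambda|v_iv_j^2-\nu_i,
\end{equation}
where $\nu_i\ge Vv_i\,dx$ is a measure supported in $B_{r_0}$. The local maximum estimate for subsolutions gives $\sup_{B_1(x)}v_i\lesssim\|v_i\|_{L^2(B_2(x))}\lesssim1$. Moreover,
\begin{equation}\label{eq:mass}
\inf_{B_{r_0}}(v_i+G*\nu_i)\lesssim\nu_i(\R^3)\lesssim\sup_{B_{2r_0}}v_i.
\end{equation}
The second inequality follows by testing with a cut-off function. For the first one we use \eqref{eq:H} and integrate $v_i+G*\nu_i$ against a fixed measure $\nu_*\neq0$, namely, the equilibrium measure of $\R^3\smallsetminus\Omega$ or $V\,dx$. In both cases $G*\nu_*$ is bounded and $\int v_i\,d\nu_*\le\nu_i(\R^3)$.

We shall often use that, if $f$ is bounded and decays exponentially and $w=G*f$, then
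\begin{equation}\label{eq:green}
\int f\,\nabla v_i=-\int\nabla w\,dS_i\qquad\text{and}\qquad\int f\,\nabla w=0.
\end{equation}

\begin{lemma}\label{lem:clusters}
There are points $x_0=0,x_1,\ldots,x_k$ with $d_{ab}\to\infty$ for $a\neq b$, and sets $I_a\subset\{1,2\}$, nonempty for $a\ge1$, with the following properties. The weak limit $v_i^a$ of $v_i(x_a+\cdot)$ is nontrivial if and only if $i\in I_a$. The sets $C_i:=\{a:i\in I_a\}$ are nonempty, $Q_i(x_a)\asymp1$ for $a\in C_i$, and
\begin{equation}\label{eq:upper}
v_i\lesssim\sum_{a\in C_i}g_a,\qquad\text{where }g_a(x):=\frac{e^{-|x-x_a|}}{1+|x-x_a|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_i:=\{\mu_iv_i^2\ge\frac14\}$. It is nonempty, as one sees by testing \eqref{eq:eps1} with $v_i$. By the local maximum estimate, $Z_1\cup Z_2$ is covered by a bounded number of unit balls, each carrying a definite amount of $L^2$-norm. Grouping those that stay at bounded distance from each other or from the origin, we obtain the points $x_a$. We define $I_a$ as in the statement. Then $Z_i$ lies within bounded distance of $\{x_a:a\in C_i\}$.

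Since $\nabla Q_i\to0$ uniformly, $v^a$ solves \eqref{eq:system} with $\mu_i$ replaced by $\mu_i\lim Q_i(x_a)$, and with $\Omega=\R^3$, $V=0$ if $a\ge1$. This coefficient must be positive if $v_i^a\neq0$. Outside $Z_i$ we have $-\Delta v_i+\frac34v_i\le0$, so $v_i\lesssim\sum_{a\in C_i}e^{-|x-x_a|/2}$ by comparison. Inserting this into $v_i\le G*(\mu_iv_i^3)$ gives \eqref{eq:upper}.
\end{proof}

\begin{lemma}\label{lem:t}
If $\eps>0$, then $t|z|=o(\eps)$.
\end{lemma}

\begin{proof}
We may assume that $|z|\ge1/\eps$ and $|z_1|\ge|z_2|$. By Lemma \ref{lem:clusters}, $v_i\lesssim\rho_i:=\exp(C\eps^{-1/2}-\frac12|x-z_i|)$. Hence $|\nabla G*f|\lesssim\rho_i$ whenever $|f|\lesssim v_i$. By \eqref{eq:eps2}, $tz_i=-\int\mu_iQ_iv_i^3\nabla v_i$. So \eqref{eq:green} with $f=\mu_1Q_1v_1^3$ gives
$$t|z_1|\lesssim\int\rho_1\rho_2^2+\int\rho_1\,d\nu_1.$$
Using \eqref{eq:green} with $f=S_i+\nu_i$ and summing over $i$, we also get
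$$t|z_1+z_2|\lesssim\int\rho_1\,d\nu_1+\int\rho_2\,d\nu_2.$$
We apply the first estimate if $|z_1-z_2|\ge|z_1|/2$, and the second one otherwise. In both cases $t|z|\lesssim e^{-c/\eps}$.
\end{proof}

\subsection{The forces between clusters}

In this subsection $k\ge1$. With the terminology of Section \ref{sec:points}, we assign to each pair the weight
$$\omega_{ab}:=\begin{cases}
e^{-d_{ab}}d_{ab}^{-1}&\text{if it is attractive},\\
e^{-2d_{ab}}d_{ab}^{-2}\log d_{ab}&\text{if it is repulsive and }I_a,I_b\neq\emptyset,\\
e^{-2d_{ab}}d_{ab}^{-2}&\text{if }I_a\text{ or }I_b\text{ is empty}.
\end{cases}$$
Let $\Lambda:=\max\omega_{ab}$ and $d:=\frac12\log(1/\Lambda)$. We may assume that all $\omega_{ab}/\Lambda$ converge. A pair is called \emph{strong} if this limit is positive. Then all pairs obey the lower bounds in $(E_2)$, and $d_{ab}/d\to1$ for strong repulsive pairs. The following fact is essential:
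\begin{equation}\label{eq:key}
\begin{gathered}
\text{if $\{a,c\}$ and $\{b,c\}$ are different strong repulsive pairs,}\\
\text{then $\{a,b\}$ is repulsive.}
\end{gathered}
\end{equation}
Indeed, otherwise $\omega_{ab}\gtrsim e^{-d_{ac}-d_{bc}}/d\gtrsim\Lambda d/\log d$, which is impossible.

Let $r$ be one third of the least length of an attractive pair. Let $0\le\chi_a\le1$ be a cut-off function with bounded gradient, equal to $1$ in $B_{r-1}(x_a)$ and supported in $B_r(x_a)$. Note that $r^2e^{-4r}=o(\Lambda)$. If there are no attractive pairs we take $r=\infty$ and $\chi_a\equiv1$, and the cut-off errors below vanish. Set
$$\chi:=1-\sum_{a\in C_1\cap C_2}\chi_a,\qquad e_i:=\Big(1-\sum_{a\in C_i}\chi_a\Big)\mu_iQ_iv_i^3,$$
and let $\nu_i':=\nu_i$ if $i\notin I_0$ and $\nu_i':=0$ otherwise. For $a\in C_i$ define
$$f_i^a:=\begin{cases}\chi_a\mu_iQ_iv_i^3&\text{if }I_a=\{i\},\\
\chi_a(\mu_iQ_iv_i^3-|\lambda|v_iv_j^2)&\text{if }I_a=\{1,2\},\end{cases}$$
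except that for $a=0$ we subtract $\nu_i$ from this expression. Then
\begin{equation}\label{eq:split}
S_i=\sum_{a\in C_i}f_i^a+e_i-|\lambda|\chi v_iv_j^2-\nu_i'.
\end{equation}
Apart from the measure $\nu_i$, we have $|f_i^a|\lesssim g_a^3$ by \eqref{eq:upper}. Let $w_i^a:=G*f_i^a$.

\begin{lemma}\label{lem:fields}
Let $a\in C_i$.
\begin{itemize}
\item[$(a)$] $|w_i^a|\lesssim g_a$ and, if $a\ge1$, $|\nabla w_i^a|\lesssim g_a$. There is a continuous function $m_i^a>0$ on the unit sphere such that, uniformly in $\theta$ as $n,\rho\to\infty$,
\begin{align*}
w_i^a(x_a+\rho\theta)&=(m_i^a(\theta)+o(1))\,G(\rho\theta),\\
\nabla w_i^a(x_a+\rho\theta)&=-(m_i^a(\theta)\,\theta+o(1))\,G(\rho\theta).
\end{align*}
\item[$(b)$] $v_i+G*\nu_i'=\sum_{b\in C_i}(w_i^b+o(g_b))$ on any sequence of sets whose distance to $\{x_c:c\in C_j\}$ tends to infinity.
\item[$(c)$] $G*\nu_i'=\sum_{b\in C_i}o(g_b)$ on any sequence of sets whose distance to the origin tends to infinity.
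\end{itemize}
\end{lemma}

\begin{proof}
$(a)$: The bounds follow from the decay of $f_i^a$ and from $G*\nu_i\le G*(\mu_iv_i^3)\lesssim1$. The measures $f_i^a(x_a+\cdot)$ converge weakly to $f:=(-\Delta+1)v_i^a$. Dominated convergence gives the expansions with
$$m_i^a(\theta)=\int e^{\theta\cdot y}\,df(y)=\lim_{\rho\to\infty}v_i^a(\rho\theta)/G(\rho\theta).$$
Outside a large ball, $v_i^a$ is a positive supersolution for $-\Delta+1+Ce^{-2|x|}$, and $(e^{-|x|}+e^{-2|x|})/|x|$ is a subsolution. So $m_i^a>0$.

$(b)$: The triangle inequality yields
\begin{equation}\label{eq:3G}
G(x-y)g_b(y)\lesssim g_b(x)\Big(\frac1{|x-y|}+\frac1{1+|y-x_b|}\Big).
\end{equation}
Hence $G*(\chi g_bg_c^2)\lesssim g_b\,((1+|x-x_c|)^{-1}+o(1))$ for $b\in C_i$ and $c\in C_j$. When $b=c$ we use here that $\chi=0$ in $B_{r-1}(x_b)$. Similarly, $G*e_i=\sum_{b\in C_i}o(g_b)$. Now apply \eqref{eq:upper} and \eqref{eq:split}.

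$(c)$: For large $|x|$ we have $G*\nu_i'\lesssim G(x)\sum_{b\in C_i}g_b(0)$ by \eqref{eq:mass}. If $\nu_i'\neq0$, then $|x_b|\to\infty$ for all $b\in C_i$. So \eqref{eq:3G} with $y=0$ gives the claim.
\end{proof}

For $a\in C_i$ we set
$$\tau_{a,i}:=\frac{\eps\mu_i}2\int\chi_a(z_i-x)Q_iv_i^4.$$

\begin{lemma}\label{lem:forces}
There are numbers $F_{ab}=F_{ba}$ such that $F_{ab}\asymp\Lambda$ for strong attractive pairs, $-F_{ab}\asymp\Lambda$ for strong repulsive pairs, $F_{ab}=0$ for all other pairs, and
\begin{equation}\label{eq:balance}
\sum_{b\neq a}F_{ab}\theta_{ab}+\sum_{i\in I_a}\tau_{a,i}=o(\Lambda)\qquad\text{for every }a\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\ge1$. Since the nonlinearity is a gradient, an integration by parts gives
$$\sum_{i\in I_a}\int f_i^a\,\nabla v_i=-\sum_{i\in I_a}\tau_{a,i}+O(r^2e^{-4r}).$$
By \eqref{eq:green}, the left-hand side equals $-\sum_{i\in I_a}\int\nabla w_i^a\,dS_i$. We insert \eqref{eq:split}. The term $f_i^a$ contributes nothing, and $e_i$ contributes $O(r^2e^{-4r})$. Three kinds of terms remain.

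\emph{Attraction.} If $b\in C_i$ and $b\neq a$, then Lemma \ref{lem:fields}$(a)$ and dominated convergence yield
$$-\int\nabla w_i^a\,df_i^b=\big(m_i^a(\theta_{ab})\,m_i^b(\theta_{ba})\,\theta_{ab}+o(1)\big)\,G(x_b-x_a).$$
Summing over $i\in I_a\cap I_b$ we obtain the coefficient $F_{ab}$ of a strong attractive pair. It is symmetric in $a,b$. The other attractive pairs contribute $o(\Lambda)$.

\emph{The coupling.} For $b\neq c$ let $r_1:=|x-x_b|$ and $r_2:=|x-x_c|$. Then $dx=2\pi d_{bc}^{-1}r_1r_2\,dr_1dr_2$ on $\{|r_1-r_2|\le d_{bc}\le r_1+r_2\}$, and we compute
\begin{equation}\label{eq:overlap}
\int g_b^2g_c^2\asymp e^{-2d_{bc}}d_{bc}^{-2}\log d_{bc}.
\end{equation}
The set $\{r_1+r_2-d_{bc}>\ell\}$ carries a fraction $O(e^{-2\ell})$ of this integral. As $g_bg_c\lesssim e^{-d_{bc}}/d_{bc}$, a ball of radius $\ell$ carries a fraction $O(\ell^3/\log d_{bc})$.

Consequently, for $b\in C_i$ and $c\in C_j$, the integral $\int\chi g_b^2g_c^2$ is $O(\Lambda)$, and it is $o(\Lambda)$ unless $\{b,c\}$ is a strong repulsive pair. This includes the case $b=c$. By the Cauchy--Schwarz inequality and \eqref{eq:key}, for $b\in C_i$ and $c,c'\in C_j$,
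\begin{equation}\label{eq:cross}
\int\chi\,g_ag_bg_cg_{c'}=o(\Lambda)
\end{equation}
unless $b=a$, $c'=c$, and $\{a,c\}$ is a strong repulsive pair. So $\int\chi v_iv_j^2\nabla w_i^a=o(\Lambda)$ if there is no such $c$.

If there is one, it is unique. Let $\ell:=(\log d_{ac})^{1/4}$, and let $Y$ be the set of points at distance at least $\ell$ from $x_0,\ldots,x_k$ which satisfy $|x-x_a|+|x-x_c|\le d_{ac}+\sqrt\ell$. The integral of $g_a^2g_c^2$ outside $Y$ is $o(\Lambda)$. On $Y$, the law of cosines gives
$$1-\theta_{ac}\cdot\frac{x-x_a}{|x-x_a|}\le\frac{|x-x_a|+|x-x_c|-d_{ac}}{|x-x_a|}\to0.$$
Moreover, $\int(1-\chi)g_a^2g_c^2=o(\Lambda)$. Indeed, if $b\in C_1\cap C_2$, then $g_a\lesssim g_b$ on the support of $\chi_b$, and $\{b,c\}$ is attractive. Applying Lemma \ref{lem:fields} on $Y$, together with \eqref{eq:cross}, we conclude that
$$|\lambda|\int\chi v_iv_j^2\nabla w_i^a=F_{ac}\theta_{ac}+o(\Lambda),\qquad F_{ac}:=-|\lambda|\int(w_i^a)^2(w_j^c)^2.$$
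This coefficient is symmetric in $a,c$. As $w_i^a\asymp g_a$ and $w_j^c\asymp g_c$ on $Y$, \eqref{eq:overlap} shows that $-F_{ac}\asymp\Lambda$.

\emph{The obstacle.} Let $i\in I_a\smallsetminus I_0$. By Lemma \ref{lem:fields}$(a)$ and \eqref{eq:mass},
$$\int\nabla w_i^a\,d\nu_i=-(\theta_{a0}+o(1))\int w_i^a\,d\nu_i,\qquad0\le\int w_i^a\,d\nu_i\lesssim g_a(0)\sum_{b\in C_i}g_b(0).$$
If $I_0\neq\emptyset$, then $g_b(0)^2=o(\omega_{b0})$ for all $b\in C_i$, and this term is $o(\Lambda)$. If $I_0=\emptyset$, then $g_b(0)^2\asymp\omega_{b0}$. So the term is $O(\Lambda)$, and it is $o(\Lambda)$ unless $\{a,0\}$ is strong. In that case, Lemma \ref{lem:fields}$(a)$ and $(b)$ give $v_i+G*\nu_i\gtrsim g_a(0)$ in $B_{r_0}$, and thus $\nu_i(\R^3)\gtrsim g_a(0)$ by \eqref{eq:mass}. Therefore $F_{a0}=F_{0a}:=-\sum_{i\in I_a}\int w_i^a\,d\nu_i$ satisfies $-F_{a0}\asymp\Lambda$. This completes the proof.
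\end{proof}

\subsection{The two alternatives}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
We distinguish two cases.

\emph{Case 1: there are no attractive pairs.} Then each $C_i$ consists of one index $a$. If $\eps>0$, then \eqref{eq:eps2}, \eqref{eq:upper} and Lemma \ref{lem:t} give $z_i=x_a+O(1)$. In all cases $\tau_{a,i}=tz_i$.

Suppose that $k\ge1$. Take a connected component $\mathcal C$, with at least two indices, of the graph of strong pairs. If $0\in\mathcal C$, then $|x_a|\lesssim d$ on $\mathcal C$. We multiply \eqref{eq:balance} by $x_a$ and sum over $\mathcal C\smallsetminus\{0\}$ to get
$$\sum_{\{a,b\}\subset\mathcal C}|F_{ab}|\,d_{ab}+t\sum_{a\in\mathcal C\smallsetminus\{0\}}\sum_{i\in I_a}z_i\cdot x_a=o(\Lambda d).$$
If $0\notin\mathcal C$, we may label the clusters so that $\mathcal C=\{1,2\}$ and $I_i=\{i\}$. We subtract the two equations \eqref{eq:balance} and multiply by $x_1-x_2$ to get
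$$2|F_{12}|\,d_{12}+t(z_1-z_2)\cdot(x_1-x_2)=o(\Lambda d).$$
In both identities the first term is $\asymp\Lambda d$ and the second one is nonnegative. This is a contradiction.

Hence $k=0$, $I_0=\{1,2\}$, $z$ is bounded and $Q_i\to1$ locally uniformly. By \eqref{eq:upper}, $v_n\to v^0$ in $L^4$, and then in $H\times H$ by \eqref{eq:eps1}. So $(I)$ holds.

\emph{Case 2: there is an attractive pair.} Let $D\to\infty$ be the largest length of such a pair. For $a\in C_i$ set
$$M_{a,i}:=\frac{\mu_i}2\int\chi_aQ_iv_i^4\asymp1,\qquad M_i:=\sum_{a\in C_i}M_{a,i}.$$
Then $\tau_{a,i}=\eps M_{a,i}(z_i-x_a)+O(\eps)$. If $\eps>0$, we derive from \eqref{eq:eps2}, \eqref{eq:upper} and Lemma \ref{lem:t} that
$$\sum_{a\in C_i}M_{a,i}(z_i-x_a)=O(1)+o\Big(\max_{a\in C_i}|z_i-x_a|\Big),$$
and hence
\begin{equation}\label{eq:center}
z_i=M_i^{-1}\sum_{a\in C_i}M_{a,i}x_a+o(D).
\end{equation}
Thus, whether or not $\eps=0$, \eqref{eq:balance} becomes
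$$\sum_{b\neq a}(F_{ab}+\eps d_{ab}K_{ab})\theta_{ab}=o(\Lambda+\eps D),\qquad K_{ab}:=\sum_{i\in I_a\cap I_b}\frac{M_{a,i}M_{b,i}}{M_i}.$$
Note that $K_{ab}\asymp1$ for attractive pairs and $K_{ab}=0$ for repulsive ones. The numbers
$$\varphi_{ab}:=\lim\frac{F_{ab}+\eps d_{ab}K_{ab}}{\Lambda+\eps D}$$
are symmetric, are not all zero, and have the signs required in Section \ref{sec:points}. Every strut is a strong repulsive pair, so $(E_1)$--$(E_3)$ hold by \eqref{eq:key}. We apply Lemma \ref{lem:points}.

Since there is a strut, $\eps D\lesssim\Lambda=e^{-2d}$. The cable of length $(3+o(1))d$ is not a strong pair. Therefore $\eps>0$ and $\eps d\asymp\Lambda+\eps D$. It follows that every attractive pair is a cable. Every index $a\ge3$ forms an attractive pair with $1$ or with $2$, so all indices lie on edges. By Lemma \ref{lem:points}, $I_0=\emptyset$, each $I_a$ with $a\ge1$ has one element, and each $C_i$ has at most two elements. In particular, $v_1\neq v_2$ and $v\to0$ in $L^2(B_{2r_0})$.

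Finally, $\eps D^2\to0$, so $Q_i(x_a)\to1$ for $a\in C_i$ by \eqref{eq:center}. Hence $v_i^a$ is a translate of $\mu_i^{-1/2}U$. From \eqref{eq:eps1} and \eqref{eq:upper} we get $\|v_i\|^2\to|C_i|\,\mu_i^{-1}\int U^4$. So $(II)$ holds.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Apply Proposition \ref{prop:limits} with $\eps_n=0$.
\end{proof}

\subsection{Multiplicity}

\begin{proof}[Proof of Theorem \ref{thm:multiplicity}]
Fix $E>\max\{1,E_*(\mu_1,\mu_2)\}$. We shall find a positive solution with energy at least $E$. Let $m$ and $W$ be given by Lemma \ref{lem:odd} with $\gamma_0=1/E$.

Choose smooth, nonnegative, nontrivial periodic functions $\xi_{l,+},\xi_{l,-}$, $0\le l\le m$, with pairwise disjoint supports. For $y=(y_0,\ldots,y_m)\in\mathbb S^m$ set
$$\xi^y:=\sum_l\big(\max\{y_l,0\}\,\xi_{l,+}+\max\{-y_l,0\}\,\xi_{l,-}\big).$$
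The pair $(\xi^y,\xi^{-y})$ is admissible. By \eqref{eq:test}, the map $h_0(y,z):=(T_{(\xi^y,\xi^{-y})}(z),z)$ satisfies $\Theta\circ h_0\ge\gamma$ for some $\gamma\in(0,1]$ independent of $\eps$. We define $\Phi$ with this $\gamma$.

Let $B$ be a closed ball in $\R^6$, centered at $0$, with $\psi\ge C_0+1$ on $\partial B$. The group $\mathbb Z_2$ acts freely on $X:=\mathbb S^m\times B$ by $(y,z_1,z_2)\mapsto(-y,z_2,z_1)$, and it acts on $\cT\times\R^6$ by $\sigma$. Let $\Gamma$ be the set of equivariant continuous maps $h=(h',h''):X\to\cT\times\R^6$ which coincide with $h_0$ on $\partial X$, and let
$$c:=\inf_{h\in\Gamma}\max_X\Phi\circ h\le-\gamma.$$

We claim that, for each $h\in\Gamma$, there is a point where $h''=0$ and $\Theta\circ h<1/E$. Otherwise $W\circ h$ is defined on $\{h''=0\}$, and it extends to an odd continuous map $\widetilde W:X\to\R^m$. Then $(\widetilde W,h'')$ defines a nowhere vanishing section of a vector bundle of rank $m+6$ over the $(m+6)$-manifold $X/\mathbb Z_2$. The linear homotopy to the section $(y_1,\ldots,y_m,z)$ has no zeros on the boundary. The latter section has exactly one zero, and this zero is transversal. This contradicts the invariance of the number of zeros modulo $2$.

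Hence $c\ge-1/E$, whereas $\Phi\circ h_0\le-C_0-1$ on $\partial X$. By Lemma \ref{lem:PS} and the equivariant deformation lemma, $c$ is a critical value for all small $\eps>0$. So there are $\eps$-solutions with energy in $[E,2/\gamma]$. Let $\eps\to0$. As $E>E_*(\mu_1,\mu_2)$, alternative $(I)$ of Proposition \ref{prop:limits} must hold.
\end{proof}

\subsection{Existence}

We shall count critical points modulo $2$. Let $\Phi$ be a $\mathcal C^3$-function on a complete Hilbert manifold. Let $Z$ be a compact set of critical points with Fredholm Hessians, which is open in the set of all critical points. After a small perturbation of $\Phi$ near $Z$, this set is replaced by finitely many nondegenerate critical points \cite{mp}. Their number modulo $2$ is the degree of the gradient in the sense of \cite{sm}. We denote it by $\deg_2(\Phi,Z)$. It has the following standard properties; see also \cite{ch}. We write $\Phi^c:=\{\Phi\le c\}$.
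\begin{itemize}
\item[$(D_1)$] If $\alpha<\beta$ are regular values, the Palais--Smale condition holds in $[\alpha,\beta]$, and $Z$ consists of all critical points with values in this interval, then $\deg_2(\Phi,Z)\equiv\sum_q\dim H_q(\Phi^\beta,\Phi^\alpha;\mathbb Z_2)$.
\item[$(D_2)$] $\deg_2(\Phi_s,Z_s)$ is constant along a $\mathcal C^3$-family $\Phi_s$, $s\in[0,1]$, provided that $\bigcup_s\{s\}\times Z_s$ is compact and is open in the set of all pairs $(s,p)$ with $\Phi_s'(p)=0$.
\item[$(D_3)$] If $\Phi$ and $Z$ are invariant under an isometric involution without fixed points in $Z$, then $\deg_2(\Phi,Z)=0$. Indeed, the perturbation can be made in the quotient.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The second assertion follows from the first one and Theorem \ref{thm:compactness}. Arguing by contradiction, assume that \eqref{eq:system} has no positive solution.

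For $s\in[0,1]$ consider the coefficients $(\mu_1,(1-s)\mu_2+s\mu_1)$, and let $E\ge1$ be strictly larger than $E_*$ for all of them. Fix an admissible $\xi^0$. By \eqref{eq:test}, there is $\gamma_0\in(0,1/E)$ such that $\Theta(T_{\xi^0}(z),z)\ge\gamma_0$ for $s=0$ and all $z,\eps$. Let $\gamma_1$, $\xi$ and the homotopy be given by Lemma \ref{lem:contraction} for $s=0$. We define the functionals $\Phi_s$ with $\gamma=\gamma_1$, and take $\eps>0$ small.

\emph{Step 1: the total count is odd.} By our assumption, only alternative $(II)$ of Proposition \ref{prop:limits} can occur for $s=0$. So, by Lemma \ref{lem:PS}, every critical point of $\Phi_0$ in $\Phi_0^{-\gamma_1}$ yields an $\eps$-solution with energy less than $E$. Hence $\Phi_0$ has no critical values in $[-\gamma_0,-\gamma_1]$. Nor does it have any below or at $\alpha':=-C_0-1$. Setting $\alpha:=2\alpha'$, we conclude that the inclusion
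$$\iota:(\Phi_0^{-\gamma_0},\Phi_0^{\alpha})\to(\Phi_0^{-\gamma_1},\Phi_0^{\alpha'})$$
induces an isomorphism in homology.

On $\Phi_0^\alpha$ we have $\psi\ge C_0+2$. So $\pi(u,z):=z$ maps the first pair into $(\R^6,\{\psi\ge C_0+2\})$, whose homology has total dimension one. The map $z\mapsto(T_{\xi^0}(z),z)$ sends $(\R^6,\{\psi\ge|\alpha|\})$ into the first pair, and this shows that $\pi_*$ is surjective.

At each point of $\Phi_0^{-\gamma_0}$, either $\Theta\ge\gamma_0/2$ or $\psi\ge\gamma_0/2\ge\gamma_1$. The homotopy of Lemma \ref{lem:contraction}, with $z$ kept fixed, therefore deforms $\iota$ through maps of pairs to $(u,z)\mapsto(T_\xi(z),z)$. Thus the isomorphism $\iota_*$ factors through $\pi_*$, and $\pi_*$ is injective. By $(D_1)$, the set $Z$ of all critical points of $\Phi_0$ in $\Phi_0^{-\gamma_0}$ satisfies
$$\deg_2(\Phi_0,Z)=1.$$

\emph{Step 2: the same count is even.} By Proposition \ref{prop:limits} with $\eps_n=0$, there is $\delta>0$ such that $\|v\|_{L^2(B_{2r_0})}>\delta$ for every $s\in[0,1]$ and every positive solution $v$ of the corresponding system \eqref{eq:system} with energy at most $2/\gamma_0$. Let $Z_s$ be the set of critical points $(u,z)$ of $\Phi_s$ such that
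\begin{equation}\label{eq:Zs}
\Phi_s(u,z)\le-\gamma_0\qquad\text{and}\qquad\|\mathfrak m(u,z)\|_{L^2(B_{2r_0})}\le\delta.
\end{equation}
The set $\bigcup_s\{s\}\times Z_s$ is compact, by the proof of Lemma \ref{lem:PS}. As $\eps\to0$, its points give rise to $\eps$-solutions for which alternative $(I)$ is excluded by the choice of $\delta$. Hence, for small $\eps$ and all $s$, both inequalities in \eqref{eq:Zs} are strict on $Z_s$, and $\sigma$ has no fixed points in $Z_s$. Moreover, $Z_0=Z$, because only $(II)$ occurs for $s=0$. Since $\Phi_1$ and $Z_1$ are $\sigma$-invariant, $(D_2)$ and $(D_3)$ yield
$$\deg_2(\Phi_0,Z)=\deg_2(\Phi_1,Z_1)=0.$$
This contradicts Step 1.
\end{proof}

\begin{remark}\label{rem:scope}
\emph{The cubic coupling, the equality of the two frequencies and the dimension three enter through \eqref{eq:key}, which holds by a margin of only $d/\log d$. The number of components enters in Lemma \ref{lem:points}. We do not know whether all the subcritical systems considered in \cite{cs} have a positive solution in every exterior domain.}
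\end{remark}

\end{document}
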